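\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\M{\mathbb{M}}
\def\hM{\widehat{M}}
\def\B{\widetilde{\mathcal{B}}}
\def\cL{\mathcal{L}}
\def\sS{\mathsf{S}}
\def\ga{\gamma}
\def\z{\zeta}
\def\eps{\varepsilon}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Surjectivity of the asymptotic Borel map on the solutions of linear partial differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}{\bf Abstract}\end{center}

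We decide when every formal power series solution of a linear system with constant coefficients is the Taylor series, at the vertex of a convex semialgebraic cone, of a true solution. The system is arbitrary, and the cone may be the whole space. For smooth solutions this happens if and only if an algebraic index $\kappa\in[1,\infty]$ is finite. For Carleman classes of solutions with exponential growth, we prove that the system and the cone have a critical opening $\theta\in[0,\infty]$: for every derivation closed weight sequence $\M$, the Borel map is surjective if and only if Thilliez's index satisfies $\ga(\M)>\theta$. Moreover, $\theta$ is finite exactly when $\kappa=1$, and the map is never bijective. For homogeneous systems the same threshold holds for germs at the vertex. As an application, we characterize both injectivity and surjectivity for harmonic functions in convex circular cones of any dimension $n\ge3$.\par}

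\section{Introduction}

By a theorem of E. Borel from 1895, every formal power series is the Taylor series of a smooth function. In 1916 J. F. Ritt obtained the analogous statement for holomorphic functions at the vertex of a sector. Both results become delicate when the derivatives of order $p$ are subject to bounds $CA^pp!M_p$, for a weight sequence $\M=(M_p)_{p\in\N_0}$. The answer then depends on an index $\ga(\M)$ introduced by V. Thilliez~\cite{Thi}.

On the real line, H.-J. Petzsche's theorem~\cite{Pet} says that the Borel map, which sends a function to its Taylor series, is surjective if and only if $\ga(\M)>0$. In a sector of opening $\pi\ga$, and for strongly regular sequences, Thilliez proved surjectivity when $\ga<\ga(\M)$. J. Jim\'enez-Garrido, J. Sanz and G. Schindl~\cite{JSS} showed that it fails when $\ga>\ga(\M)$. They also completed the study of injectivity, and proved that the map is never bijective. For derivation closed sequences, A. Debrouwere~\cite{Deb} settled the half-plane, and the other openings were treated in~\cite{JSS2}, up to the limiting case.

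These theorems concern two particular systems, the empty one and the Cauchy--Riemann equation. The question behind them, whether formal solutions represent true ones, makes sense for any system. In the smooth category it has been studied for systems of complex vector fields~\cite{BCP,DCL}. For general systems with constant coefficients, related extension problems have been translated into Phragm\'en--Lindel\"of conditions on algebraic varieties~\cite{BN,FM}. We know of no answer to the following questions:
\begin{enumerate}[(i)]
\item For which systems do the theorems of Borel and Ritt hold?
\item For which systems do they survive in some Carleman class?
\item Is the role of $\ga(\M)$ a feature of one complex variable, or does this single number govern every system?
\end{enumerate}

We answer them for all linear systems with constant coefficients, at the vertex of any convex semialgebraic cone $\Gamma\subseteq\R^n$. On each variety of complex frequencies of the system, consider the frequencies $\z$ for which $e^{x\cdot\z}$ has exponential type at most $c$ in $\Gamma$. Let $\kappa$ be the least constant such that a polynomial growing like $|\z|^d$ on each of these sets grows at most like $|\z|^{\kappa d}$ on the whole variety (Definition~\ref{defKappa}). Our main results are these.
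\begin{itemize}
\item Every formal solution is the Taylor series of a smooth solution if and only if $\kappa<\infty$ (Theorem~\ref{thSmooth}).
\item There is a number $\theta\in[0,\infty]$, independent of $\M$, such that for every derivation closed weight sequence the Borel map on solutions of class $\M$ is surjective if and only if $\ga(\M)>\theta$. One has $\theta<\infty$ if and only if $\kappa=1$ (Theorem~\ref{thMain}).
\end{itemize}
No limiting case is left open. Petzsche's theorem corresponds to $\theta=0$, and holomorphic functions in a convex sector of opening $\pi\ga$ to $\theta=\ga$. The range $1<\kappa<\infty$ has no counterpart in the classical theory. For instance, Borel's theorem holds for the smooth solutions of
$$(\partial_1^2\partial_2^2+\partial_2^2\partial_3^2+\partial_3^2\partial_1^2)u=0,$$
but it fails for this equation in every derivation closed Carleman class.

Our Carleman classes live in the unbounded cone, where exponential growth is allowed. For homogeneous systems the same threshold applies to germs at the vertex (Theorem~\ref{thGerms}). We do not treat Carleman germs for other systems, and we characterize injectivity only for the Laplace equation.

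Section~\ref{secPrel} contains the preliminaries. The passage from a differential problem to plurisubharmonic functions on a variety goes back to L. H\"ormander~\cite{Hor73}; see also~\cite{MTV}, and~\cite{BMT} for radial estimates of a related kind. The central step is in Section~\ref{secPsh}. There we show that the relevant extremal problem has the same exponent at all large scales, and this exponent defines $\theta$. Sections~\ref{secSmooth} and~\ref{secCarleman} deal with smooth solutions and with Carleman classes. In Section~\ref{secEx} we compute the indices in several cases (see Table~\ref{tab}), and we extend the theorems of Thilliez and B. Rodr\'{\i}guez-Salinas to harmonic functions (Theorem~\ref{thHarm}).

\section{Preliminaries}\label{secPrel}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $x\cdot\z=\sum x_j\z_j$, and we abbreviate plurisubharmonic to psh. The constants $C,N$ may change from line to line. Zariski density refers to complex polynomials. For semialgebraic sets we refer to~\cite{BCR}. We will use their triangulation, their decomposition into finitely many connected Nash (semialgebraic and analytic) manifolds, \L ojasiewicz's inequality, and the polynomial growth at infinity of semialgebraic functions of one variable.

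Throughout, $\Gamma\subseteq\R^n$ is a nonempty open convex semialgebraic cone with vertex $0$. The case $\Gamma=\R^n$ is allowed. We put
$$K_r:=\{x\in\overline\Gamma:|x|\le r\},\qquad h(\z):=\max_{x\in K_1}\Re(x\cdot\z),\quad \z\in\C^n.$$
The function $h$ is convex, semialgebraic and $1$-Lipschitz, and $0\le h(\z)\le|\Re\z|$.

\subsection{Sequences and associated functions}

A \emph{weight sequence} is a positive sequence $\M=(M_p)_{p\in\N_0}$, with $M_0=1$, whose quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. \emph{All our weight sequences are assumed to be derivation closed}, that is, $M_{p+1}\le D^{p+1}M_p$ for some $D$. Set $\hM_p:=p!M_p$ and $\mu_p:=(p+1)m_p$. Thilliez's index $\ga(\M)\in[0,\infty]$ is given by (see~\cite[Sect.~4]{JSS})
\begin{equation}\label{eqGamma}
\ga(\M)+1=\sup\{\sigma>0:(\mu_p/(p+1)^\sigma)_{p}\text{ is almost increasing}\}.
\end{equation}
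Here $(c_p)$ is almost increasing if $c_p\le Cc_q$ for $p\le q$. The Gevrey sequence $(p!^a)_p$ has index $a$.

If $\mathsf n(s)$ is the number of indices $i$ with $\mu_i\le s$, the function associated with $(\hM_p)$ is
$$w(t):=\sup_{p\in\N_0}\log\frac{t^p}{\hM_p}=\sum_{i=0}^\infty\log^+\frac t{\mu_i}=\int_0^t\mathsf n(s)\frac{ds}s.$$
One has $w(\mu_p)=\log(\mu_p^p/\hM_p)$. We write $w_d$ for the same supremum restricted to $p\le d$. Three elementary facts will be used repeatedly.
\begin{enumerate}[(W1)]
\item For each $N$ there is $D$ such that $w(a(t+N))+N\log(2+t)\le w(Dat)+C_a$ for all $a\in(0,1]$ and $t\ge0$. This follows from derivation closedness. Note that $D$ does not depend on $a$.
\item Let $Q$ be a polynomial and $a>0$. For large $d$, at each point either $w_d(a|\z|)=w(a|\z|)$ or $|Q(\z)|\le e^{w_d(a|\z|)}$, and the latter holds outside a bounded set. So $w$ may be replaced by $w_d$ in upper bounds for $Q$.
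\item If $G=\sum g_\alpha\z^\alpha$ is entire and $|G|\le e^{w(a|\z|)}$, then $|g_\alpha|\le(a\sqrt n)^{|\alpha|}/\hM_{|\alpha|}$, by Cauchy's inequalities.
\end{enumerate}

\subsection{Classes of solutions and the asymptotic Borel map}

We fix a system $\mathcal P(\partial)u=0$, where $\mathcal P$ is a matrix of any size with entries in $\C[\z]=\C[\z_1,\dots,\z_n]$ and $u$ is a column. Let $\mathcal R$ be the module of polynomial rows with as many entries as $u$, and $\mathcal U$ the submodule generated by the rows of $\mathcal P$. The \emph{associated varieties} are the zero sets of the associated primes of $\mathcal R/\mathcal U$. For a square matrix with $\det\mathcal P\ne0$, they are the irreducible components of $\{\det\mathcal P=0\}$.

Let $\mathcal V$ be the set of associated varieties of positive dimension. We assume $\mathcal V\neq\emptyset$, since otherwise every formal solution is an exponential polynomial. The system is \emph{conic} if every $V\in\mathcal V$ is a cone, as happens for homogeneous equations.

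For $K=K_r$ or $K=\overline\Gamma$, let $\mathcal E(K)$ be the Fr\'echet space of solutions which are smooth in $K$ up to the boundary. Let $\mathcal F$ be the space of formal power series solutions. It is the algebraic dual of $\mathcal R/\mathcal U$ under the pairing $Q(\partial)\widehat u(0)$. The \emph{asymptotic Borel map} $\B:\mathcal E(K)\to\mathcal F$ sends a solution to its Taylor series at $0$. For $A\ge1$ we put
$$\|u\|_A:=\sup_{x\in\overline\Gamma,\ \alpha\in\N_0^n}\frac{|\partial^\alpha u(x)|\,e^{-A|x|}}{A^{|\alpha|}\,|\alpha|!\,M_{|\alpha|}}.$$
We write $\|u\|_A^0$ when $x$ is restricted to $K_{1/A}$, and $|\widehat u|_A$, for a formal series, when $x=0$. Requiring the respective norm to be finite for some $A$ defines the \emph{Carleman class of solutions} $\mathcal A_\M(\Gamma)$, the class of germs of solutions $\mathcal A^0_\M(\Gamma)$, and the class of formal solutions $\mathcal F_\M$. The map $\B$ sends the first two into the third.

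\begin{defi}\label{defKappa}
For a variety $V$ and $c\ge0$ let $E_c=E_c(V):=\{\z\in V:h(\z)\le c\}$. For a function $\phi$, let $\ord_X\phi$ be the infimum of those $d\ge0$ such that $\phi-d\log(2+|\z|)$ is bounded above on $X$, where defined. Put
$$\deg_V\phi:=\ord_V\phi,\qquad\delta_V(\phi):=\sup_{c\ge0}\ord_{E_c}\phi.$$
For a polynomial $Q$, the symbols $\deg_VQ$ and $\delta_V(Q)$ refer to $\phi=\log|Q|$. Let $\kappa_V\in[1,\infty]$ be the infimum of the real constants $C$ such that $\deg_VQ\le C\delta_V(Q)$ for every $Q\in\C[\z]$. Finally, $\kappa:=\max_{V\in\mathcal V}\kappa_V$.
\end{defi}

\subsection{The fundamental principle}

We need the Ehrenpreis--Palamodov theorem with bounds. For a psh function $\Phi$ in $\C^n$ put $\Phi_N(\z):=\sup_{|\z'|\le N}\Phi(\z+\z')+N\log(2+|\z|)$.

\begin{theo}[\cite{Han}; see also \cite{Hor}, Sects.~7.6--7.7]\label{thFP}
There exist $N\in\N$ and finitely many pairs $(V_\nu,\cL_\nu)$, where $V_\nu$ is an associated variety and $\cL_\nu$ is a scalar valued differential operator with polynomial coefficients acting on rows, with the following properties.
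\begin{enumerate}[(i)]
\item A row $Q\in\mathcal R$ belongs to $\mathcal U$ if and only if $\cL_\nu Q=0$ on $V_\nu$ for all $\nu$.
\item If $\Phi$ is psh, $H$ is an entire row and $|\cL_\nu H|\le e^\Phi$ on each $V_\nu$, then there is an entire row $G$ with $|G|\le e^{\Phi_N}$ and $\cL_\nu G=\cL_\nu H$ on each $V_\nu$.
\item If $\Phi$ is psh, $H$ is an entire row, $|H|\le e^\Phi$ and $\cL_\nu H=0$ on each $V_\nu$, then $H=G\mathcal P$ for an entire row $G$ with $|G|\le e^{\Phi_N}$.
\end{enumerate}
When $\mathcal U$ is a prime ideal, one may take the single operator $\cL=1$.
\end{theo}

In particular, by (ii), for irreducible $V$ the elements of the coordinate ring $\C[V]$ with $\deg_VQ\le d$ form a finite-dimensional space.

Suppose that $\cL Q=\sum_{j,\beta}a_{j\beta}\partial^\beta Q_j$, with polynomial coefficients, vanishes on $V$ for all $Q\in\mathcal U$. For $\z\in V$, the column $u_{\cL,\z}(x):=\big(\sum_\beta a_{j\beta}(\z)x^\beta e^{x\cdot\z}\big)_j$ satisfies $Q(\partial)u_{\cL,\z}(x)=\cL(Qe^{x\cdot\z})(\z)$. So it is a solution of the system, and
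\begin{equation}\label{eqExp}
|\partial^\alpha u_{\cL,\z}(x)|\le C(1+|x|)^N(1+|\z|)^{|\alpha|+N}e^{|x|h(\z)},\qquad x\in\overline\Gamma.
\end{equation}

\begin{lemma}\label{lemRow}
Let $V\in\mathcal V$ have ideal $\mathfrak p$. There exist a row $q\in\mathcal R$ with $\mathfrak p=\{Q:Qq\in\mathcal U\}$, a polynomial $b\notin\mathfrak p$ and an operator $\cL$ as above, such that $q(\partial)u_{\cL,\z}=b(\z)e^{x\cdot\z}$ for $\z\in V$.
\end{lemma}

\begin{proof}
The row $q$ exists because $\mathfrak p$ is an associated prime. Consider an index $\nu$ for which the operator $Q\mapsto\cL_\nu(Qq)|_{V_\nu}$ is not zero. The iterated commutators of $\cL_\nu$ with the coordinates still annihilate $\mathcal U$ on $V_\nu$. Take one, $\cL$, of maximal length among those for which $Q\mapsto\cL(Qq)|_{V_\nu}$ is not zero. This map commutes with the coordinates, so it is the multiplication by some $b\not\equiv0$ on $V_\nu$. It annihilates $\mathfrak p$, hence $V_\nu\subseteq V$.

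If the inclusion were strict for all such $\nu$, a high power $Q$ of a polynomial outside $\mathfrak p$ vanishing on these $V_\nu$ would satisfy $Qq\in\mathcal U$. This is impossible, so $V_\nu=V$ for one of them.
\end{proof}

For every solution $u$, the scalar function $v=q(\partial)u$ is annihilated by $P(\partial)$ for all $P\in\mathfrak p$. We estimate the derivatives of such functions at the vertex. The doubling of variables in the proof is in the spirit of B. A. Taylor~\cite{Tay}.

\begin{lemma}\label{lemDual}
Let $V$ be irreducible with ideal $\mathfrak p$. Let $v$ denote a smooth function annihilated by $\mathfrak p$, and $Q$ a polynomial.
\begin{enumerate}[(i)]
\item Given $d,r>0$, there is $l$ such that $Q=O((2+|\z|)^de^{rh})$ on $V$ implies $|Q(\partial)v(0)|\le C_Q\|v\|_{\mathcal C^l(K_r)}$.
\item Given $A\ge1$, there are $B,C$ such that $|Q|\le e^{w(|\z|/B)}$ on $E_B$ implies $|Q(\partial)v(0)|\le C\|v\|_A$.
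\item Given $A\ge1$, there are $B,C$ such that $|Q|\le e^{w(|\z|/B)+h/A}$ on $V$ implies $|Q(\partial)v(0)|\le C\|v\|^0_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A distribution $T$ supported in $K_r$ annihilates the smooth functions vanishing on $K_r$, so it acts on $\mathcal C^\infty(K_r)$. Write $\widehat T(\z)=\langle T,e^{x\cdot\z}\rangle$. If $\widehat T=Q$ on $V$, then Theorem~\ref{thFP}.(iii) and the Paley--Wiener--Schwartz theorem give $Q-\widehat T=\sum P_j\widehat{T_j}$, with $P_j\in\mathfrak p$ and $T_j$ supported in $K_r$. Hence
\begin{equation}\label{eqRep}
Q(\partial)v(0)=\langle T,v\rangle.
\end{equation}
If $|\widehat T|\le(2+|\z|)^N$ on $i\R^n$ and $l=N+n+1$, then Parseval's formula and Stein's extension operator~\cite[Ch.~VI]{Ste} give $|\langle T,f\rangle|\le C_r\|f\|_{\mathcal C^l(K_r)}$. If the bound holds for $|\Re\z|\le A+1$, then
\begin{equation}\label{eqTube}
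|\langle T,f\rangle|\le C\max_{|\beta|\le l}\sup_\Gamma|\partial^\beta f|e^{-A|x|},
\end{equation}
with $C$ independent of $r$. To see this, extend $f$ by applying Stein's operator to $f\exp(-A\sqrt{1+|x|^2})$, and split it with a partition of unity $\chi(x-a)$, $a\in\mathbb Z^n$. For $a\ne0$ use Parseval's formula on $\Re\z=(A+1)a/|a|$. This gains the summable factor $e^{-|a|}$.

(i) Theorem~\ref{thFP}.(ii), with $\Phi=d\log(2+|\z|)+rh+C_Q$, provides $T$ supported in $K_r$ with $\widehat T=Q$ on $V$ and $\widehat T=O((2+|\z|)^{d+N})$ on $i\R^n$. Apply~\eqref{eqRep}.

(ii) Consider the variety $\{(\z,\z):\z\in V\}\subseteq\C^{2n}$ and the psh function
$$\Phi(\z,\xi)=r(h(\z)-B+1)^++w_d(|\xi|/B).$$
By (W2), $|Q|\le e^\Phi$ on this variety if $d$, and then $r$, are large. Theorem~\ref{thFP}.(ii) yields an entire $G$ with $G(\z,\z)=Q(\z)$ on $V$ and $|G|\le e^{\Phi_N}$. It is a polynomial in $\xi$, say $G=\sum g_\alpha(\z)\xi^\alpha$, and $g_\alpha=\widehat{T_\alpha}$ with $T_\alpha$ supported in $K_r$. If $B\ge A+N+2$, then (W1) and (W3) give
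$$|g_\alpha(\z)|\le C_B(2+|\z|)^N\frac{(D\sqrt n/B)^{|\alpha|}}{\hM_{|\alpha|}},\qquad|\Re\z|\le A+1.$$
By~\eqref{eqRep}, $Q(\partial)v(0)=\sum\langle T_\alpha,\partial^\alpha v\rangle$. By~\eqref{eqTube} this is bounded by
$$C_B\|v\|_A\sum_\alpha(AD\sqrt n/B)^{|\alpha|}\,\hM_{|\alpha|+l}/\hM_{|\alpha|}.$$
Since $D$ and $l$ do not depend on $B$, and $\M$ is derivation closed, the series converges for large $B$.

(iii) Argue in the same way with $\Phi=h(\z)/A+w_d(|\xi|/B)$, using the $\mathcal C^l(K_{1/A})$ estimate in place of~\eqref{eqTube}.
\end{proof}

\section{Plurisubharmonic functions on the associated varieties}\label{secPsh}

In this section we fix $V\in\mathcal V$, of dimension $k$, and the polynomial $b$ of Lemma~\ref{lemRow}. For generic $a_1,\dots,a_k\in\Gamma$, the map
$$\Pi:V\to\C^k,\qquad\Pi(\z)=z=(a_1\cdot\z,\dots,a_k\cdot\z),$$
is finite, and $|\z|\le C(1+\|\z\|)$ on $V$, where $\|\z\|:=\|z\|:=\max_j|z_j|$. Choose a linear form $\ell$ generating the function field of $V$ over $\C(z)$. Choose a nonconstant $\Delta\in\C[z]$ which is divisible by the discriminant of the minimal polynomial of $\ell$, and is divisible by $b$ in $\C[V]$. Then $V':=V\cap\{\Delta\ne0\}$ is a Stein manifold, dense in $V$, and a finite unramified covering of $\{\Delta\neq0\}$.

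Let $\Delta_0$ be the top homogeneous part of $\Delta$, of degree $d_0$. After multiplying the $a_j$ by suitable positive numbers, one monomial of $\Delta_0$ dominates the sum of the others on the torus $\T=\{|z_1|=\dots=|z_k|=1\}$. So $\Delta_0\ne0$ on $\T$, and there is $R_0\ge1$ such that $|\Delta|\ge1$ on $R\T$ for $R\ge R_0$.

We denote by $\PSH(V)$ the set of psh functions $\phi$ on $V'$ with $\deg_V\phi<\infty$, and we put
$$\sS_\phi(R):=\sup\{\phi(\z):\z\in V',\ \|\z\|\le R\}.$$
The maximum and the sum of $\phi$ over the fibres of $\Pi$ extend to psh functions in $\C^k$. Therefore, for $R\ge R_0$, the supremum $\sS_\phi(R)$ is attained over $R\T$ and is convex in $\log R$. If $\phi\not\equiv-\infty$, then $\sS_\phi(R)/\log R\to\deg_V\phi$.

\subsection{From plurisubharmonic functions to polynomials}

The next lemma adapts J.-P. Demailly's approximation argument~\cite{Dem}.

\begin{lemma}\label{lemOT}
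There are $C,N$, depending only on the data above, such that the following hold for every $\phi\in\PSH(V)$.
\begin{enumerate}[(i)]
\item If $\Pi(\z_0)\in R\T$ with $R\ge R_0$, there is a polynomial $Q$ with $|Q(\z_0)|\ge(1+R)^{-N}e^{\phi(\z_0)}$ and
$$|Q(\z)|\le C(2+|\z|)^N\exp\sup\{\phi(\z'):\z'\in V',\ |\z'-\z|\le1\},\qquad\z\in V'.$$
\item If $\phi\ge0$, there is a polynomial $Q$ with $\delta_V(Q)\le\delta_V(\phi)+N$ and $\deg_VQ\ge\deg_V\phi-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Ohsawa--Takegoshi theorem~\cite{OT} reads as follows. Let $X$ be Stein, $\psi$ psh, and $s$ holomorphic with $ds\neq0$ on $\{s=0\}$. For each holomorphic form $g$ of top degree on $\{s=0\}$ there is one, $G$, on $X$ with $G=g\wedge ds$ along $\{s=0\}$ and
$$\Big|\int_Xe^{-\psi}(1+|s|^2)^{-2}G\wedge\overline G\Big|\le C\Big|\int_{s=0}e^{-\psi}g\wedge\overline g\Big|,$$
where $C$ is absolute. We may assume $\phi(\z_0)>-\infty$. Put $z^0=\Pi(\z_0)$, and apply the theorem $k$ times, with $s=z_j-z^0_j$. We get $f$ holomorphic in $V'$ with $f(\z_0)=1$ and
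$$\int_{V'}|f|^2e^{-2\phi}\prod_j(1+|z_j-z_j^0|^2)^{-2}\,d\lambda(z)\le Ce^{-2\phi(\z_0)},$$
where $\lambda$ is the Lebesgue measure.

Let $\z\in V'$. For a small fixed $\eps$, the polydisc of radius $\eps|\Delta(z)|(1+\|z\|)^{-d_0}$ about $z=\Pi(\z)$ avoids $\{\Delta=0\}$, so it lifts to $V'$ through $\z$. By Cauchy's inequalities, the lift stays within distance $1$ of $\z$ once the radius is divided by $C(1+\|z\|)$. The mean value inequality on this smaller polydisc shows that $g:=(1+R)^{-2k}e^{\phi(\z_0)}\Delta^kf$ obeys an upper bound of the required form.

It remains to see that $Q:=\Delta g$ belongs to $\C[V]$. The coefficients of the polynomial in $X$
$$\sum_{\Pi(\z)=z}g(\z)\prod_{\Pi(\z')=z,\ \z'\ne\z}(X-\ell(\z'))$$
are holomorphic off $\{\Delta=0\}$ and polynomially bounded, so they are polynomials in $z$. Evaluating at $X=\ell(\z)$, we find that $g(\z)\prod_{\z'\neq\z}(\ell(\z)-\ell(\z'))$ lies in $\C[V]$. The last product divides the discriminant in $\C[V]$.

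(ii) The elements of $\C[V]$ obeying the upper bound in (i), with an arbitrary constant, form a finite-dimensional space, normed by the best constant. All of them satisfy $\delta_V(Q)\le\delta_V(\phi)+N$. If $d$ is the largest value of $\deg_V$ in this space, its unit ball is uniformly $O((2+|\z|)^{d+1})$. Then (i) gives $\deg_V\phi\le d+1+N$.
\end{proof}

\subsection{The cone at infinity}

Choose $C_0>0$ with $|\Delta-\Delta_0|\le C_0(1+\|z\|)^{d_0-1}$, and put
$$\Omega:=\{\Delta_0\neq0\},\qquad U:=\{z:|\Delta_0(z)|>C_0(1+\|z\|)^{d_0-1}\},\qquad V_U:=\Pi^{-1}(U)\subseteq V'.$$
Each ray of $\Omega$ meets $U$ in an unbounded interval, whose endpoint depends continuously on the ray. Hence the covering $V_U\to U$ extends uniquely to a finite covering $\Pi:Y\to\Omega$, and the positive dilations of $\Omega$ lift to biholomorphisms $y\mapsto Ry$ of $Y$. Thus $V_U$ is an open subset of both $V$ and $Y$.

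We write $Y(r):=\{y\in Y:\|y\|<r\}$, and $R^{-1}E_c$ for the set of $y\in Y$ with $Ry\in E_c\cap V_U$. Let $F_c$ be the set of limits in $Y$ of sequences $y_j\in R_j^{-1}E_c$ with $R_j\to\infty$. It is closed and invariant under dilations.

By triangulation, $\Omega$ is a finite union of simply connected open semialgebraic cones. The sheets of $Y$ over them will be called \emph{charts}, and are identified with their projections. In a chart, $E_c\cap V_U$ is a semialgebraic set $X$, and $F_c=\{y:\operatorname{dist}(y,\tau X)\to0\text{ as }\tau\to0^+\}$. So $F_c$ and $\bigcup_cF_c$ are semialgebraic in every chart.

\begin{lemma}\label{lemReg}
For each $c\ge0$ there is a nonzero homogeneous multiple $\Theta\in\C[z]$ of $\Delta_0$ such that every point $y$ of $F_c^\circ:=F_c\cap\{\Theta\ne0\}$ has the following property. Given a neighbourhood $W$ of $y$ and $\eps>0$, there are a neighbourhood $W'$ of $y$ and $R_1$ such that every psh function $\phi:W\to[0,1]$ which vanishes on $W\cap F_c$, or on $W\cap R^{-1}E_c$ for some $R\ge R_1$, satisfies $\phi\le\eps$ in $W'$.
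\end{lemma}

\begin{proof}
Work in a chart, and let $Z\subseteq F_c$ be a connected Nash manifold which is Zariski dense in $\C^k$. We show that the property holds on $Z$ outside a semialgebraic set of smaller dimension.

The functions $z_1,\dots,z_k$ on $Z$ are algebraic and algebraically independent. By the Jacobian criterion, $dz_1\wedge\dots\wedge dz_k$ does not vanish identically on $Z$, and we discard its zeros. Next, choose semialgebraically points $g(y,\tau)\in\tau X$ tending to $y\in Z$ as $\tau\to0$. By Puiseux's theorem with parameters~\cite{Paw}, after discarding another semialgebraic set of smaller dimension, $g(y,s^j)$ extends analytically across $s=0$ for some $j\in\N$.

Through a remaining point $y$ there passes an analytic map $x\mapsto y(x)\in Z$, defined near $0\in\R^k$, whose complexification is a local biholomorphism. For small $s\ge0$, the maps $g_s(x):=g(y(x),s^j)$ extend to injective holomorphic maps from a fixed polydisc into $W$, and they depend continuously on $s$. They send real points into $s^jX$ if $s>0$, and into $F_c$ if $s=0$.

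For the appropriate $s$, the function $\phi\circ g_s$ is at most $1$ and vanishes at real points. The two-constants theorem then gives $\phi(g_s(x))\le C|\Im x|$ near $0$. Finally, $g_s(\{|x|<\eps/C\})$ contains a fixed neighbourhood of $y$ for all small $s$.

By induction on the dimension, the points of $F_c$ without the property project into a proper algebraic subset of $\C^k$. They form a set invariant under dilations, so some nonzero homogeneous polynomial vanishes on them. We multiply it by $\Delta_0$.
\end{proof}

Let $\mathcal G_c$ be the set of psh functions $\phi:Y(1)\to[0,1]$ which vanish on $F_c^\circ$, and put
$$\eta(r):=\sup\{\phi(y):\phi\in\mathcal G_c,\ y\in Y(r)\},\qquad0<r\le1.$$
Since $a_1\in\Gamma$, we have $(\Re z_1)^+\in\mathcal G_c$, and so $\eta(r)\ge r$. If $\phi\in\mathcal G_c$, then $\phi(r\,\cdot)/\eta(r)\in\mathcal G_c$, and so $\eta(rr')\le\eta(r)\eta(r')$. By Fekete's lemma, the following limit exists and satisfies
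\begin{equation}\label{eqRho}
\rho_c=\rho_c(V):=\lim_{r\to0}\frac{\log\eta(r)}{\log r}\in[0,1],\qquad\eta(r)\ge r^{\rho_c}\quad(0<r\le1).
\end{equation}

\begin{defi}\label{defTheta}
The \emph{critical opening} of the system in $\Gamma$ is $\theta:=\max_{V\in\mathcal V}\theta_V$, where
$$\theta_V:=\inf_{c\ge0}\frac1{\rho_c(V)}-1\in[0,\infty].$$
\end{defi}

Its independence of the auxiliary choices is explained in Remark~\ref{remInd}. The next two lemmas carry the exponent $\rho_c$ back to $V$, at every large scale.

\begin{lemma}\label{lemUpper}
Let $0<\beta<\rho_c$. There are $t>2$ and $R_1\ge R_0$ such that the following holds. If $R\ge R_1$, $\phi\in\PSH(V)$ and $\phi\le a$ on $E_c\cap\{\|\z\|\le tR\}$, then
$$\sS_\phi(R)\le a+t^{-\beta}(\sS_\phi(tR)-a)^+.$$
\end{lemma}

\begin{proof}
Choose $t$ with $\eta(2/t)<t^{-\beta}$. Suppose that the inequality fails for some $\phi_j$, $a_j$ and $R_j\to\infty$. The functions
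$$\psi_j(y):=\frac{(\phi_j(tR_jy)-a_j)^+}{\sS_{\phi_j}(tR_j)-a_j}$$
are eventually defined and psh near each compact subset of $Y(1)$. They take values in $[0,1]$ and vanish on $(tR_j)^{-1}E_c$. By Lemma~\ref{lemReg}, the upper regularization $\psi$ of $\limsup\psi_j$ belongs to $\mathcal G_c$. Each $\psi_j$ exceeds $t^{-\beta}$ somewhere over $t^{-1}\T$. By Hartogs' lemma, $\psi\ge t^{-\beta}$ somewhere on this compact subset of $Y(2/t)$, against the choice of $t$.
\end{proof}

\begin{lemma}\label{lemLower}
Let $c\ge0$ and $0<r<1$. There is a compact set $L\subseteq Y\setminus F_c$ such that, for every large $R$, some $\psi\in\PSH(V)$ satisfies
$$0\le\psi\le1+\log^+(\|\z\|/R),\qquad\sS_\psi(rR)\ge r^{\rho_c}/6,$$
and $\psi=\log^+(\|\z\|/R)$ outside $3RL$. In particular, this equality holds on $E_c$.
\end{lemma}

\begin{proof}
Normalize $\Theta$ so that $|\Theta|\le1$ in $Y(1)$. By~\eqref{eqRho} there is $\phi\in\mathcal G_c$ with $\sup_{Y(r/3)}\phi>r^{\rho_c}/6$. This supremum does not change if the null set $\{\Theta=0\}$ is removed. So, for small $\eps>0$, the same inequality holds for the psh function
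$$\phi_\eps:=(\phi+\eps\log|\Theta|-\eps)^+.$$
The set $L:=\{\|y\|\le e/3,\ \phi\ge\eps,\ |\Theta|\ge e^{-1/\eps}\}$ is compact and misses $F_c$. Hence, for large $R$, the set $3RL$ lies in $V_U$ and misses $E_c$. Put
$$\psi(\z):=\max\{\phi_\eps((3R)^{-1}\z),\ \log^+(\|\z\|/R)\},\qquad\z\in V_U,\ \|\z\|<3R,$$
where the dilation is that of $Y$. Outside $3RL$ the maximum equals its second term, so $\psi$ extends by that term to a psh function on $V'$.
\end{proof}

\begin{prop}\label{propPositive}
\begin{enumerate}[(i)]
\item If $F_c^\circ$ meets every component of $Y$, then $\rho_c>0$.
\item If $\kappa_V=1$, then $\theta_V<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Otherwise there are $\phi_j\in\mathcal G_c$ with $\sup_{Y(1/2)}\phi_j\to1$. Their maxima over the fibres extend to psh functions in the unit polydisc, so the maxima of $\phi_j$ over $\frac12\T$ tend to $1$ as well. By Hartogs' lemma, the upper regularization of $\limsup\phi_j$ attains the value $1$, and so equals $1$ on a component of $Y(1)$. But it vanishes on $F_c^\circ$ by Lemma~\ref{lemReg}.

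(ii) Put $F=\bigcup_cF_c$, and let $Y_0$ be a component of $Y$. Suppose that $\Pi(F\cap Y_0)$ is Zariski dense. Then $F\cap Y_0$ contains, in some chart, a Zariski dense connected Nash manifold. By Baire's theorem an open piece of it, which is still Zariski dense, lies in $F_c$ for all large $c$. So $F_c^\circ$ meets $Y_0$. In view of (i), it suffices to show that $\kappa_V>1$ if $\Pi(F\cap Y_0)$ is not Zariski dense.

In that case some nonzero homogeneous multiple $H$ of $\Delta_0$, of degree $m$, vanishes on $F\cap Y_0$. The set $V_0:=Y_0\cap V_U$ is open and closed in $V_U$, hence semialgebraic. For $c\ge1$ the set
$$\{\z\in V_0\cap E_c:|H(z)|\ge\|z\|^m/c\}$$
is bounded, since otherwise $F_c\cap Y_0$ would contain a point where $H\ne0$. The supremum of $\|z\|$ on it is a semialgebraic function of $c$, so it is at most $Cc^N$ for some $N\ge1$.

Fix $0<\eps<1/N$ and put $\Psi_0:=(m-\eps)\log(1+\|z\|)+C_1$. For large $C_1>0$, the closed set $\{\log|H|\ge\Psi_0\}$ is contained in $U$. Therefore the function $\Psi$, equal to $\max(\log|H|,\Psi_0)$ in $V_0$ and to $\Psi_0$ elsewhere, belongs to $\PSH(V)$. Clearly $\deg_V\Psi=m$. At the points of $E_c$ where $\Psi\neq\Psi_0$ we have $\|z\|\le C\max(c,\|z\|^\eps)^N$, so these points form a bounded set. Thus $\delta_V(\Psi)\le m-\eps$. Lemma~\ref{lemOT}.(ii), applied to a large multiple of $\Psi$, gives a polynomial with $\delta_V(Q)<\deg_VQ$.
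\end{proof}

\section{Surjectivity for smooth solutions}\label{secSmooth}

We recall Eidelheit's theorem~\cite[Thm.~26.27]{MV}. A linearly independent sequence of continuous functionals maps a Fr\'echet space onto $\C^\N$ if and only if, for each continuous seminorm, the elements of its span which are continuous for that seminorm form a finite-dimensional space. Finite-dimensionality criteria of this type appear for moment problems in~\cite{Sch,Deb2}. Here Lemma~\ref{lemOT} turns such a criterion into a linear bound on degrees.

\begin{theo}\label{thSmooth}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\B:\mathcal E(\overline\Gamma)\to\mathcal F$ is surjective.
\item Every formal solution belongs to $\B(\mathcal E(K_r))$ for some $r>0$.
\item $\kappa<\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
A basis of $\mathcal R/\mathcal U$ identifies $\mathcal F$ with $\C^\N$, and $\B$ with a sequence of functionals $u\mapsto Q(\partial)u(0)$. These are linearly independent, as one sees by testing on the $u_{\cL_\nu,\z}$.

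(iii)$\Rightarrow$(i) Suppose that the functional given by $Q\in\mathcal R$ is continuous for the norm of $\mathcal C^l(K_r)$. By~\eqref{eqExp}, $\cL_\nu Q=O((1+|\z|)^{l+N}e^{rh})$ on $V_\nu$. Hence $\deg_{V_\nu}\cL_\nu Q\le\kappa(l+N)$ for every $\nu$. By Theorem~\ref{thFP}.(i), such rows span a finite-dimensional subspace of $\mathcal R/\mathcal U$, and Eidelheit's theorem applies.

(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) By Baire's theorem and the open mapping theorem, $\B(\mathcal E(K_r))=\mathcal F$ for one $r$. Fix $V\in\mathcal V$ and $d>0$, and let $\delta_V(Q)<d$. The set of $\z\in E_c$ with $|Q|\ge(2+|\z|)^d$ is bounded, and by semialgebraicity its radius grows polynomially in $c$. So $|\z|\le C(1+h)^{N'}$, for some $N'$, at all the points of $V$ where $|Q|\ge(2+|\z|)^d$. It follows that $Q=O((2+|\z|)^de^{rh})$ on $V$.

By Lemmas~\ref{lemRow} and~\ref{lemDual}.(i), the functional given by $Qq$ is continuous for a norm $\mathcal C^l(K_r)$ which does not depend on $Q$. The map $Q\mapsto Qq$ embeds $\C[V]$ in $\mathcal R/\mathcal U$. So Eidelheit's theorem shows that $\{Q\in\C[V]:\delta_V(Q)<d\}$ has finite dimension.

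Take $d=N+2$, with $N$ as in Lemma~\ref{lemOT}, and let $D$ bound $\deg_V$ on this space. For any polynomial $Q$ and any $t>\delta_V(Q)$, apply Lemma~\ref{lemOT}.(ii) to $t^{-1}\log^+|Q|$. We get $t^{-1}\deg_VQ-N\le D$, so $\kappa_V\le D+N$.
\end{proof}

\section{Surjectivity in Carleman classes}\label{secCarleman}

This is our main result.

\begin{theo}\label{thMain}
For every derivation closed weight sequence $\M$, the Borel map $\B:\mathcal A_\M(\Gamma)\to\mathcal F_\M$ is surjective if and only if $\ga(\M)>\theta$. It is never bijective. Moreover, $\theta<\infty$ if and only if $\kappa=1$.
\end{theo}

In particular, if $\kappa>1$ the map is not surjective even when $\ga(\M)=\infty$.

\subsection{Sufficiency}

We say that $V$ satisfies $(P_\M)$ if there are $c,C$ such that, for every $B\ge1$ and every polynomial $Q$,
$$|Q|\le e^{w(|\z|/B)}\text{ on }E_c\quad\Longrightarrow\quad|Q|\le Ce^{w(C|\z|/B)}\text{ on }V.$$

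\begin{prop}\label{propPM}
If $\ga(\M)>\theta_V$, then $V$ satisfies $(P_\M)$.
\end{prop}

\begin{proof}
Choose $c,\beta,\sigma$ with $1/\rho_c<1/\beta<\sigma<\ga(\M)+1$, and take $t,R_1$ from Lemma~\ref{lemUpper}. Since $\mu_{\mathsf n(s)}>s$, formula~\eqref{eqGamma} gives $\mathsf n(\lambda s)\le C\lambda^{1/\sigma}(\mathsf n(s)+1)$ for $\lambda\ge1$ and $s>0$. By integration,
$$w(\lambda s)-w(s)\le C\lambda^{1/\sigma}(\mathsf n(s)+1).$$
Let $\phi=\log|Q|\le w(|\z|/B)$ on $E_c$, and let $R\ge R_1$. Put $s=C_1R/B$, where $|\z|\le C_1\max(1,\|\z\|)$ on $V$, and put $x_j:=(\sS_\phi(t^jR)-w(s))^+$. Lemma~\ref{lemUpper}, with $a=w(t^{j+1}s)$, gives
$$x_j\le Ct^{(j+1)/\sigma}(\mathsf n(s)+1)+t^{-\beta}x_{j+1}.$$
Since $x_j=O(j)$ and $1/\sigma<\beta$, iteration yields $x_0\le C(\mathsf n(s)+1)$. Hence
$$\sS_\phi(R)\le w(s)+C\mathsf n(s)+C\le w(e^Cs)+C,$$
with $C$ independent of $Q$, $B$ and $R$. It remains to take $R=\max(R_1,\|\z\|)$.
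\end{proof}

\begin{prop}\label{propSuff}
If every $V\in\mathcal V$ satisfies $(P_\M)$, then $\B:\mathcal A_\M(\Gamma)\to\mathcal F_\M$ is surjective.
\end{prop}

\begin{proof}
Points satisfy $(P_\M)$ trivially, so we may use the same $c,C$ for all the $V_\nu$. Let $\widehat u\in\mathcal F$ with $|\widehat u|_A<\infty$. Suppose that $Q\in\mathcal R$ satisfies $|\cL_\nu Q|\le e^{w(|\z|/B)}$ on each $E_c(V_\nu)$, where $B\ge C$.

By $(P_\M)$, (W2) and Theorem~\ref{thFP}, $Q$ is congruent modulo $\mathcal U$ to a polynomial row $G$ which, by (W1), satisfies $|G|\le C_Be^{w(CD|\z|/B)}$. Fix $B>2CDA\sqrt n$. Then (W3) bounds $Q(\partial)\widehat u(0)=G(\partial)\widehat u(0)$ independently of $Q$.

The functions $e^{-w(|\z|/B)}\cL_\nu Q$ vanish at infinity. So the Hahn--Banach and Riesz theorems provide complex measures $\lambda_\nu$ on $E_c(V_\nu)$ such that
$$\int e^{w(|\z|/B)}d|\lambda_\nu|<\infty,\qquad Q(\partial)\widehat u(0)=\sum_\nu\int\cL_\nu Q\,d\lambda_\nu\quad(Q\in\mathcal R).$$
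Put $u:=\sum_\nu\int u_{\cL_\nu,\z}\,d\lambda_\nu(\z)$. By~\eqref{eqExp}, the inequality $t^p\le B^p\hM_pe^{w(t/B)}$ and derivation closedness, $u$ is a solution in $\mathcal A_\M(\Gamma)$. By construction, $\B u=\widehat u$.
\end{proof}

\subsection{Necessity}

\begin{prop}\label{propPL}
Suppose that $\B:\mathcal A_\M(\Gamma)\to\mathcal F_\M$ is surjective. Then it is not injective, and for each $V\in\mathcal V$ there is $B\ge1$ such that, for all $\phi\in\PSH(V)$,
\begin{equation}\label{eqPL}
\phi\le w(\|\z\|/B)\text{ on }E_B\quad\Longrightarrow\quad\sS_\phi(R)\le w(BR)+B\quad(R\ge R_0).
\end{equation}
If only $\B:\mathcal A^0_\M(\Gamma)\to\mathcal F_\M$ is surjective, then~\eqref{eqPL} holds with its hypothesis replaced by
\begin{equation}\label{eqPLloc}
\phi\le w(\|\z\|/B)+h/B\quad\text{on }V'.
\end{equation}
\end{prop}

\begin{proof}
For $A\in\N$, the solutions with $\|u\|_A+|\B u|_1<\infty$ form a Banach space. The images of these spaces cover the Banach space $\{\widehat u\in\mathcal F:|\widehat u|_1<\infty\}$. By Baire's theorem and the open mapping theorem, there are $A,C$ such that each such $\widehat u$ has a preimage with $\|u\|_A\le C|\widehat u|_1$.

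Apply this to the Taylor series of the solution $u_{\cL,\z_0}$ of Lemma~\ref{lemRow}, for $\z_0\in V$. By~\eqref{eqExp} and (W1), its preimage $u$ satisfies $\|u\|_A\le Ce^{w(C|\z_0|)}$. If $b(\z_0)\neq0$ and $h(\z_0)>A$, then $b(\z_0)e^{x\cdot\z_0}$ is not $O(e^{A|x|})$ in $\Gamma$, and so $u\neq u_{\cL,\z_0}$. Such points exist because $\Re z_1$ is not bounded above on $V'$. Hence $\B$ is not injective.

The function $v=q(\partial)u$ has the Taylor series of $b(\z_0)e^{x\cdot\z_0}$, and $\|v\|_{A'}\le C\|u\|_A$ for some fixed $A'$. By Lemma~\ref{lemDual}.(ii), there is $B_1$ such that
$$|Q|\le e^{w(|\z|/B_1)}\text{ on }E_{B_1}\quad\Longrightarrow\quad|bQ|\le Ce^{w(C|\z|)}\text{ on }V.$$
Let $\phi$ satisfy the hypothesis of~\eqref{eqPL}, let $\Pi(\z_0)\in R\T$, and take $Q$ from Lemma~\ref{lemOT}.(i). If $B$ is large, (W1) gives $|Q|\le C_Be^{w(|\z|/B_1)}$ on $E_{B_1+1}\cap V'$, and so on $E_{B_1}$ by continuity. Since $b$ divides $\Delta$, we have $|b(\z_0)|\ge C^{-1}R^{-N}$. Using (W1) again, $\phi(\z_0)\le w(CR)+C$, with $C$ independent of $\phi$ and $\z_0$. Enlarging $B$ gives~\eqref{eqPL}.

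For germs, use the norms $\|\cdot\|^0_A$ and Lemma~\ref{lemDual}.(iii) in the same argument.
\end{proof}

The next result excludes the limiting case. There, each dyadic scale contributes only a bounded amount, but the contributions can be added.

\begin{prop}\label{propStrict}
Suppose that~\eqref{eqPL} holds. Then:
\begin{enumerate}[(i)]
\item $\kappa_V=1$.
\item If $\sigma:=\ga(\M)+1$ is finite, then $\sigma\rho_B>1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $Q\in\C[V]$ be nonzero, and $d>\delta_V(Q)$. Normalize $Q$ so that $|Q|\le\max(1,\|\z\|/B)^d$ on $E_B$. For large $p$ we may apply~\eqref{eqPL} to $\frac pd\log|Q|-\log\hM_p$. At $R=\mu_p/B$ it gives
$$\frac pd\,\sS_{\log|Q|}(\mu_p/B)\le p\log\mu_p+B.$$
Letting $p\to\infty$ we get $\deg_VQ\le d$.

(ii) Fix $J\in\N$. We claim that there are arbitrarily large $p$ with
\begin{equation}\label{eqPeak}
\mu_{2^jp}\le2^{j\sigma+1}\mu_p,\qquad1\le j\le J.
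\end{equation}
Otherwise, put $\sigma'=\sigma+1/J$. Every large $p$ would admit $j\in\{1,\dots,J\}$ with $\mu_{2^jp}\ge2^{j\sigma'}\mu_p$. By iteration and monotonicity, $\mu_i\ge(2^{-J}i/p)^{\sigma'}\mu_p$ for $i\ge p$ and $p$ large, which contradicts~\eqref{eqGamma}.

Assume $\sigma\rho_B\le1$. For $p$ as in~\eqref{eqPeak} and $0\le j<J$ put
$$R_*:=\frac{\mu_p}B,\qquad T_j:=2^{(j+1)\sigma+1}B\mu_p,\qquad r_j:=\frac{R_*}{2T_j}.$$
The numbers $r_j$ do not depend on $p$. So, for large $p$, Lemma~\ref{lemLower} with $c=B$, $r=r_j$ and $R=T_j$ provides functions $\psi_j$ with
\begin{equation}\label{eqEach}
\sS_{\psi_j}(R_*/2)\ge r_j^{1/\sigma}/6=c_02^{-j},
\end{equation}
where $c_0>0$ depends only on $B$ and $\sigma$. Consider
$$\psi:=\sum_{j<J}2^j\psi_j,\qquad\phi:=\log\frac{(\|\z\|/B)^p}{\hM_p}+p\,\psi.$$
By~\eqref{eqPeak}, $T_j\ge B\mu_i$ for $i\le2^{j+1}p$. Hence, on $E_B$,
\begin{align*}
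\phi&=\sum_{i<p}\log\frac{\|\z\|}{B\mu_i}+\sum_{j<J}2^jp\log^+\frac{\|\z\|}{T_j}\\
&\le\sum_{i<p}\log\frac{\|\z\|}{B\mu_i}+\sum_{j<J}\ \sum_{2^jp\le i<2^{j+1}p}\log^+\frac{\|\z\|}{B\mu_i}\le w(\|\z\|/B).
\end{align*}
Now~\eqref{eqPL} at $R=R_*$ gives $\psi\le B+2\log B$ over $R_*\T$.

Let $\psi_j^\sharp\ge0$ be the psh function in $\C^k$ obtained by adding $\psi_j$ over the fibres of $\Pi$. By Poisson's inequality in the polydisc, $\sS_{\psi_j}(R_*/2)$ is at most $3^k$ times the mean of $\psi_j^\sharp$ on $R_*\T$. Multiply by $2^j$, add, and use~\eqref{eqEach}. If $\Pi$ has $N_0$ sheets, we obtain
$$c_0J\le3^kN_0(B+2\log B).$$
This is absurd for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
If $\ga(\M)>\theta$, the map is surjective by Propositions~\ref{propPM} and~\ref{propSuff}.

Conversely, suppose that it is surjective. By Propositions~\ref{propPL} and~\ref{propStrict}.(i), it is not injective and $\kappa=1$. By Proposition~\ref{propPositive}.(ii), $\kappa=1$ implies $\theta<\infty$, which settles the case $\ga(\M)=\infty$. If $\ga(\M)<\infty$, then Proposition~\ref{propStrict}.(ii) gives $\ga(\M)>\theta_V$ for every $V\in\mathcal V$.

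Finally, if $\theta<\infty$ the map is surjective for some Gevrey sequence, and so $\kappa=1$.
\end{proof}

\begin{rema}\label{remInd}
Apply the theorem to the scalar system given by the ideal of $V$, keeping the choices made in Section~\ref{secPsh}. We see that $\theta_V$ is the infimum of the Gevrey orders for which that system has a surjective Borel map. So $\theta_V$ depends only on $V$ and $\Gamma$.
\end{rema}

\subsection{Conic systems}

If $V$ is a cone, the discriminant of $\ell$ is homogeneous, and so it divides $\Delta_0$. Therefore $Y$ is the connected manifold $V\cap\{\Delta_0\ne0\}$, with the usual dilations, and $F_c=E_0\cap Y$ for every $c$.

\begin{theo}\label{thGerms}
For a conic system, $\B:\mathcal A^0_\M(\Gamma)\to\mathcal F_\M$ is surjective if and only if $\ga(\M)>\theta$. Moreover, $\theta<\infty$ if and only if $E_0(V)$ is Zariski dense in $V$ for every $V\in\mathcal V$.
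\end{theo}

\begin{proof}
The condition $\ga(\M)>\theta$ is sufficient by Theorem~\ref{thMain}. Density implies $\rho_c>0$ for all $c$, by Proposition~\ref{propPositive}.(i). It remains to prove that surjectivity for germs implies both density and $\ga(\M)>\theta$. Take $B$ as in the last part of Proposition~\ref{propPL}.

Suppose that $E_0$ is not dense. Then it lies in the zero set of a form $Q$ of degree $m\ge1$ with $Q\not\equiv0$ on $V$. By \L ojasiewicz's inequality we may assume $|Q|\le(\|\z\|/B)^{m-\eps}(h/B)^\eps$ on $V$, for some $\eps\in(0,1)$. Put $p'=p\eps/(m-\eps)$. Since $p'\log(h/(Bp'))\le h/B$, the function
$$\frac p{m-\eps}\log|Q|-\log\hM_p-p'\log p'$$
satisfies~\eqref{eqPLloc}. At $R=\mu_p/B$ we obtain $p'\log(\mu_p/p')\le Cp$, which contradicts $m_p\to\infty$. So $E_0$ is dense, and $\theta<\infty$.

If $\ga(\M)<\infty$, we repeat the proof of Proposition~\ref{propStrict}.(ii). The compact sets $L_j$ given there by Lemma~\ref{lemLower} do not depend on $p$ and miss $E_0$. So there is $\eps>0$, independent of $p$, with $h\ge\eps\mu_p$ on each $3T_jL_j$. It follows that $\psi_j\le\log^+(\|\z\|/T_j)+h/(\eps\mu_p)$ on $V'$, and therefore
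$$\phi\le w(\|\z\|/B)+\frac{2^Jp}{\eps\mu_p}\,h.$$
For large $p$ this implies~\eqref{eqPLloc}, and the rest of that proof is unchanged.
\end{proof}

\section{The indices in some concrete cases}\label{secEx}

\subsection{Curves}

Let $\dim V=1$, as happens for scalar equations in two variables. Each component of $Y$ is a finite covering of $\C\setminus\{0\}$, and $F_c=F_c^\circ$ is a finite union of rays and closed sectors. If a component misses $F_c$, then $\rho_c=0$. Otherwise, let $\alpha_c$ be the largest opening of a sector of $Y\setminus F_c$, measured through $\Pi$. The estimate for harmonic measure in a sector gives $\rho_c=\pi/\alpha_c$, and so
$$\theta_V=\inf_c\alpha_c/\pi-1.$$

For the Cauchy--Riemann equation in a sector of opening $\pi\ga\le\pi$ one has $\alpha_c=\pi(1+\ga)$. For $\partial_tu=i^{l+1}\partial_x^lu$ in $\R^2$, the surface $Y$ has $l$ sheets and $F_c$ consists of two rays, corresponding to $\z_x\in\pm i\R_+$. Hence $\alpha_c=l\pi$.

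For the heat equation $Y$ has two sheets, and the sets $E_c$ are bounded when $\Gamma=\R^2$. When $\Gamma=\{t>0\}$ their asymptotic directions are $\arg\z_x=\pm\pi/2$, so $\alpha_c=2\pi$. When $\Gamma=\{x>0\}$ they are $\arg\z_x=\pm3\pi/4$, so $\alpha_c=3\pi$.

\subsection{Ternary forms}

\begin{prop}\label{propTernary}
Let $\Gamma=\R^3$, and let $P$ be a real form of degree $m$, irreducible over $\C$. Suppose that its real projective zeros are exactly $r$ nodes, all with nonreal tangents. Then every formal solution of $P(\partial)u=0$ is the Taylor series of a smooth solution if and only if $2r>m$. In that case $\kappa=2r/(2r-m)$. In all cases $\theta=\infty$.
\end{prop}

\begin{proof}
If $r=0$, the sets $E_c$ are bounded and $\kappa=\infty$. Otherwise, apart from a bounded set, $E_c$ lies over small pieces of the $2r$ branches through the nodes. In suitable real coordinates, the cone over a branch is $\z=\lambda\,(t,\tau t+O(t^2),1)$, with $\tau\notin\R$. So $\lambda t$ is bounded on $E_c$. Conversely, the points with $\lambda=iR$ and $t=1/R$ lie in one $E_c$ for all large $R$.

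Let $Q\not\equiv0$ on $V$ be a form of degree $d$, and let $o$ be its least order of vanishing on the $2r$ branches. We have shown that $\delta_V(Q)=(d-o)^+$. B\'ezout's theorem gives $2ro\le md$. The forms of degree $d$ on $V$ have dimension $md-O(1)$, so one of them satisfies $2ro\ge md-O(1)$.

Finally, the homogeneous parts of any $Q$ are linear combinations of its positive dilates, so their $\delta_V$ is at most $\delta_V(Q)$. Hence $\kappa$ can be computed on forms. It equals $2r/(2r-m)>1$ if $2r>m$, and it is infinite otherwise. Theorems~\ref{thSmooth} and~\ref{thMain} conclude the proof.
\end{proof}

The quartic in the Introduction is the image of a smooth conic under the standard quadratic transformation, so it is irreducible. It has $r=3$, and so $\kappa=3$.

\subsection{Real characteristics and harmonic functions}

\begin{lemma}\label{lemLines}
Let $V$ be a cone, $W\subseteq V$ a compact set and $\alpha\ge\pi$. Suppose that:
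\begin{enumerate}[(a)]
\item $|Q(\z)|\le(C|\z|)^p\sup_W|Q|$ on $V$, for every $p$ and every form $Q$ of degree $p$;
\item for each $\xi\in W$, the set $\{\lambda\in\C:\lambda\xi\notin E_0\}$ is a disjoint union of open sectors of opening at most $\alpha$.
\end{enumerate}
Then $\theta_V\le\alpha/\pi-1$.
\end{lemma}

\begin{proof}
Let $\hM_p=p!^\sigma$ with $\sigma>\alpha/\pi$, so that $w(t)\le\sigma t^{1/\sigma}$. Suppose $|Q|\le e^{w(|\z|/B)}$ on $E_0$. The classical Phragm\'en--Lindel\"of theorem gives $\log|Q(\lambda\xi)|\le C(|\lambda|/B)^{1/\sigma}$ for $\xi\in W$ and $\lambda\in\C$. By Cauchy's inequalities and (a), the homogeneous parts of $Q$ satisfy $|Q_p(\z)|\le(C|\z|/B)^p/p!^\sigma$ on $V$. Adding them we get $(P_\M)$. Now apply Proposition~\ref{propSuff} and Remark~\ref{remInd}.
\end{proof}

\begin{coro}
For a conic system and $\Gamma=\R^n$, one has $\theta=0$ if the real points are Zariski dense in every $V\in\mathcal V$, and $\theta=\infty$ otherwise.
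\end{coro}

\begin{proof}
Here $E_0=V\cap i\R^n$, so the second case follows from Theorem~\ref{thGerms}. In the first case take $W=E_0\cap\{|\z|=1\}$ and $\alpha=\pi$. For $\phi=\log|Q|$, with $Q$ a form of degree $p$, we have $\sS_\phi(tR)=\sS_\phi(R)+p\log t$. Since $\rho_0>0$, Lemma~\ref{lemUpper} at $R=R_1$ gives (a).
\end{proof}

\begin{theo}\label{thHarm}
Let $n\ge3$ and $0<\ga\le1$, and let $\Gamma\subseteq\R^n$ be a circular cone of opening $\pi\ga$. Let $\M$ be a derivation closed weight sequence. For the Laplace equation, the Borel map from $\mathcal A_\M(\Gamma)$, or from $\mathcal A^0_\M(\Gamma)$, to $\mathcal F_\M$ is:
\begin{enumerate}[(i)]
\item surjective if and only if $\ga<\ga(\M)$;
\item injective if and only if $\sum_{p=0}^\infty((p+1)m_p)^{-1/(\ga+1)}=\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
Write $x=(x',x_n)$, and let the axis of $\Gamma$ be the positive $x_n$-axis.

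(i) We show that $\theta=\ga$. On $V=\{\z\cdot\z=0\}$ the vectors $\Re\z$ and $\Im\z$ are orthogonal and of equal length, so $|\z_n|\le|\Re\z|$. On $E_0$ we have
$$-\Re\z_n\ge|\Re\z|\cos\frac{\pi(1-\ga)}2\ge|\z_n|\cos\frac{\pi(1-\ga)}2.$$
So the psh function equal to $\Re(\z_n^{1/(1+\ga)})$ for $|\arg\z_n|<\pi(1+\ga)/2$, and to $0$ elsewhere, vanishes on $E_0$. A positive multiple of it lies in every $\mathcal G_c$. Hence $\rho_c\le1/(1+\ga)$, and $\theta\ge\ga$.

For the converse, apply Lemma~\ref{lemLines} with $W=\{(i\omega,1):\omega\in\R^{n-1},\ |\omega|=1\}$. Condition (b) holds with $\alpha=\pi(1+\ga)$. A form $Q$ of degree $p$ agrees on $V$ with $Q'(\z')+\z_nQ''(\z')$, where $Q',Q''$ are forms of opposite parity. Comparing $\omega$ and $-\omega$, we see that both are bounded by $\sup_W|Q|$ on the real unit sphere. Hence they are bounded by $C^p\sup_W|Q|$ on the complex unit ball, and (a) holds.

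(ii) By Rodr\'{\i}guez-Salinas' theorem, the series converges if and only if the sector $|\arg z|<\pi\ga/2$ carries a nonzero flat holomorphic function with $|f^{(p)}|\le CA^p\hM_p$. For $\ga\le1$ the same criterion holds in bounded sectors; see~\cite[Thm.~3.4 and Rem.~3.9]{JSS}. If the series converges, $f(x_n+ix_1)$ is a nonzero flat harmonic function in the class.

Suppose that it diverges, and let $u\in\mathcal A^0_\M(\Gamma)$ be flat. For small $a>0$, let $v_a(t,x')$ solve the wave equation $\partial_t^2v=\sum_{j<n}\partial_j^2v$ with data $v_a(0,\cdot)=u(\cdot,a)$ and $\partial_tv_a(0,\cdot)=i\partial_nu(\cdot,a)$. By finite speed of propagation, $f(a+it):=v_a(t,0)$ is defined in a bounded sector of opening $\pi\ga$.

Since $u$ is harmonic, $\partial_tv_a$ and $i\partial_av_a$ have the same Cauchy data. So $f$ is holomorphic, and $f^{(p)}$ is obtained in the same way from $\partial_n^pu$. The Kirchhoff--Poisson formulas bound $f^{(p)}$ by the derivatives of $u$ of orders between $p$ and $p+n+1$. By derivation closedness, $|f^{(p)}|\le CA^p\hM_p$ for some $A$. As $f(a)=u(0,a)$ is flat, $f=0$. The same applies to every derivative of $u$. So $u$ vanishes to infinite order on a segment of the axis, and $u=0$.
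\end{proof}

By Remark~\ref{remInd}, part (i) also holds for every square system whose determinant is a nonzero constant times a positive power of $\z\cdot\z$. This includes the polyharmonic equations and the Stokes, Lam\'e and Dirac systems. Table~\ref{tab} collects the values obtained.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
System & Cone $\Gamma$ & $\kappa$ & $\theta$\\ \hline
No equation, or the wave equation & $\R^n$ & $1$ & $0$\\
Cauchy--Riemann & sector of opening $\pi\ga\le\pi$ & $1$ & $\ga$\\
Laplace, Stokes, Lam\'e ($n\ge3$) & circular, of opening $\pi\ga\le\pi$ & $1$ & $\ga$\\
$\partial_tu=i^{l+1}\partial_x^lu$ & $\R^2$ & $1$ & $l-1$\\
$\partial_tu=\partial_x^2u$ & $\{t>0\}$ & $1$ & $1$\\
$\partial_tu=\partial_x^2u$ & $\{x>0\}$ & $1$ & $2$\\
$\partial_tu=\partial_x^2u$ & $\R^2$ & $\infty$ & $\infty$\\
$(\partial_1^2\partial_2^2+\partial_2^2\partial_3^2+\partial_3^2\partial_1^2)u=0$ & $\R^3$ & $3$ & $\infty$\\ \hline
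\end{tabular}
\caption{The Borel map is surjective on smooth solutions if and only if $\kappa<\infty$, and on $\mathcal A_\M(\Gamma)$ if and only if $\ga(\M)>\theta$.}
\label{tab}
\end{table}

\end{document}
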